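# The electrostatic soap film bridge at large voltage: breakdown for every initial shape, but no uniform threshold

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Schmitz [S1] models a rotationally symmetric soap film $r=1+u(t,z)$, $|z|\le1$, inside a charged cylinder $r=2$ by

$$u_t-\sigma\,\partial_z\arctan(\sigma u_z)=-\frac1{1+u}+\lambda(1+\sigma^2u_z^2)^{3/2}\,|\psi_r(z,1+u)|^2,\qquad u(t,\pm1)=0 .$$

The potential solves $\sigma^2\psi_{zz}+r^{-1}(r\psi_r)_r=0$ in $\{1+u<r<2\}$. It vanishes on the film and equals $\log_2r$ on the rest of the boundary. Here $\sigma>0$ is the aspect ratio and $\lambda\ge0$ measures the voltage.

Fix $q\in(2,\infty)$. Call $u_0\in W^2_q(-1,1)$ *admissible* if $u_0(\pm1)=0$ and $|u_0|<1$. By [S1, Theorem 1.1], each admissible $u_0$ gives a unique maximal solution $u\in C^1([0,T_{\max}),L_q)\cap C([0,T_{\max}),W^2_q)$, with $\psi\in W^2_2$.

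### Previous results

Let $\sigma_{\rm crit}=\min_{\kappa>0}\kappa^{-1}\cosh\kappa\approx1.51$. For $\sigma\ge\sigma_{\rm crit}$, let $\kappa$ be the largest root of $\cosh\kappa=\sigma\kappa$, and let $u_{\rm cat}=\cosh(\kappa z)/\cosh\kappa-1$. The best large-voltage result I know of is the following.

> **[S1, Theorem 1.3].** If $\sigma\ge\sigma_{\rm crit}$, $u_0\ge u_{\rm cat}$ and $\lambda>\lambda_{\rm crit}(\sigma)$, then $T_{\max}<\infty$.

The threshold obtained there is
$$\frac{32}{\pi C_{15}^2}\Big(\frac\pi4+\sigma\pi+2\cosh^2\kappa\Big)^2,$$
where $C_{15}\le2/\ln2$ is a flux. It grows at least like $\sigma^4\ln^4\sigma$. The accompanying lifespan bound is $O(\lambda^{-1/2})$.

Stationary solutions are known for small $\lambda$ [S2] and near the cylinder $u=0$, $\lambda=\ln^22$ [S3]. In the related MEMS model of [ELW], one voltage threshold works for all nonpositive initial values.

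### New results

Let $d(u_0)>0$ be the largest $d\le\min\{1,2/\sigma\}$ such that $u_0\ge-\frac12$ on $[-1,-1+\sigma d]$ or on $[1-\sigma d,1]$.

**Theorem 1.** *Let $\sigma>0$ and let $u_0$ be admissible. Assume one of the following:*

* *(a) $\lambda\ge10^7/d(u_0)$;*
* *(b) $\lambda\ge10^6\max\{\sigma,4/m^2\}$, where $m=1+\min u_0$;*
* *(c) $\sigma\ge\sigma_{\rm crit}$, $u_0\ge u_{\rm cat}$ and $\lambda\ge10^6\sigma$.*

*Then, with $w=10^6/\lambda$,*
$$T_{\max}\le\min\{w,\ (1+\sigma\|u_0'\|_\infty)\,w^2\}.$$
*In case (c), also $T_{\max}\le(1+\sinh\kappa)w^2$.*

Part (a) removes both hypotheses $\sigma\ge\sigma_{\rm crit}$ and $u_0\ge u_{\rm cat}$, and the lifespan bound improves to $O(\lambda^{-2})$. The threshold in (a) depends on $u_0$. The next theorem shows that it must.

**Theorem 2.** *For every $\sigma>0$ there are $\lambda_n\to\infty$ and even, admissible stationary solutions $u_n\in W^2_\infty(-1,1)$ for $\lambda=\lambda_n$. They satisfy $\max u_n\to0$ and $\min u_n\to-1$. The number of components of $\{u_n\le-\frac12\}$ tends to infinity, and $d(u_n)=\lambda_n^{-1+o(1)}$.*

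So for no $\sigma$ is there a threshold valid for all initial values. Moreover, (a) cannot be replaced by $\lambda\ge C(\sigma)d(u_0)^{-\alpha}$ with any $\alpha<1$. The films $u_n$ look like accordions, with many folds that shield thin necks from the field.

**Theorem 3.** *For $\sigma\ge\sigma_{\rm crit}$, let $\lambda^*(\sigma)$ be the least threshold for which [S1, Theorem 1.3] holds. Then $c_0\sigma\le\lambda^*(\sigma)\le10^6\sigma$ for an absolute constant $c_0>0$.*

The numerical constants are not optimized, and for moderate $\sigma$ the threshold of [S1] is smaller than $10^6\sigma$. As in [S1], the type of the singularity is not identified.

Pairing an integral functional with a lower bound for the flux is the idea of [ELW, S1]. We localize it to a layer of width $O(1/\lambda)$ at one ring. Theorem 2 is proved by global continuation in a nonlocal shooting problem.

## 2. The potential

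Put $L=1/\sigma$, $x=(z+1)/\sigma\in[0,2L]$, $\rho=1+u$, $\theta=\arctan\rho_x$ and $W=1/\cos\theta$. A *profile* is a Lipschitz function $\rho:[0,2L]\to(0,2)$ with $\rho(0)=\rho(2L)=1$. Its graph $\Gamma$ has arclength $d\mathcal H=W\,dx$ and endpoints $O=(0,1)$ and $O'=(2L,1)$.

Let $\Omega=\{0<x<2L,\ \rho<r<2\}$, and let $\Sigma$ be the closure of $\partial\Omega\setminus\Gamma$. With $\Delta$ the planar Laplacian, the potential is the weak solution of
$$\Delta\psi+\psi_r/r=0\ \text{ in }\Omega,\qquad \psi=0\ \text{ on }\Gamma,\qquad\psi=\log_2r\ \text{ on }\Sigma .$$
We extend $\psi$ by zero outside $\overline\Omega$. On $\Sigma$ we have $r-1\le\psi\le2(r-1)$. With $E=|\nabla\psi|$ on $\Gamma$, the evolution equation reads
$$\rho_t=\theta_x-1/\rho+\lambda WE^2 .\tag{1}$$

The function $\psi$ is harmonic in a Lipschitz solid of revolution and has Lipschitz boundary values. Hence $\nabla\psi$ has nontangential limits a.e., and its nontangential maximal function is in $L^2$ [JK, V]. This defines $E$ for every profile and justifies the integrations by parts below.

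We have $\psi_r\ge0$. Indeed, for smooth profiles $v=\psi_r\in H^1$ solves $\operatorname{div}(r\nabla v)=v/r$ and has nonnegative trace. The general case follows by approximation. Consequently, in $\{r>0\}\setminus\Sigma$,
$$\Delta\psi\le E\,\mathcal H|_\Gamma,\qquad \Delta(r\psi)\ge0.\tag{2}$$

For test functions $\chi$ supported in $\{r>0\}\setminus\Sigma$, the divergence theorem gives two Rellich identities and an energy identity:
$$\int_\Gamma\chi\rho^2E^2dx=\int_\Omega\big[2r\chi\psi_x^2-2r^2\psi_x\psi_r\chi_x-r^2(\psi_r^2-\psi_x^2)\chi_r\big],\tag{3}$$
$$\int_\Gamma\chi\rho\rho_xE^2dx=\int_\Omega r\big[(\psi_x^2-\psi_r^2)\chi_x+2\psi_x\psi_r\chi_r\big],\tag{4}$$
$$2\int r\chi|\nabla\psi|^2=\int\psi^2\operatorname{div}(r\nabla\chi).\tag{5}$$

**Stability.** If uniformly Lipschitz profiles converge uniformly to a profile, with $L_n\to L$, then their potentials converge locally uniformly, by exterior cone barriers. Whenever potentials converge locally uniformly to a potential, (5) upgrades the convergence to $H^1_{\rm loc}((0,2L)\times(0,2))$. The right-hand sides of (3) and (4) then converge.

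**Green's inequality.** Let $G\subset(0,2L)\times(0,2)$ be a piecewise smooth domain. Let $0\le\zeta\in C^1(\overline G)$ satisfy $\Delta\zeta=0$ and vanish on $\partial G\cap\overline\Omega$. Then
$$\int_{\partial G}\psi\,|\partial_\nu\zeta|=-\int_G\nabla\psi\cdot\nabla\zeta\le\int_{\Gamma\cap G}\zeta E\,d\mathcal H,\tag{6}$$
because $\Delta\psi\le0$ in $\Omega$.

**Lemma 1.** *For every profile and every $0<\ell\le\min\{1,2L\}$,*
$$\int_{\Gamma\cap B(O,\ell)}E\,d\mathcal H\ge\ell/24 .$$

*Proof.* Write $x=s\sin\alpha$ and $r-1=s\cos\alpha$, with $0<\alpha<\pi$. The function
$$\zeta=\alpha-\pi\sqrt{s/\ell}\,\sin(\alpha/2)$$
is harmonic and at most $\pi$. The set $G=\{\zeta>0\}$ lies in $B(O,\ell)$. Its side $\alpha=\pi$ meets $\overline\Omega$ only at $O$.

Although $\zeta$ is singular at $O$, (6) remains valid. Cutting $\zeta$ off on $B(O,\varepsilon)$ produces errors bounded by $C\|\nabla\psi\|_{L^2(B(O,\varepsilon))}+C\sup_{B(O,\varepsilon)}\psi$, which tend to zero.

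On $\alpha=0$ we have $\psi\ge s$ and $|\partial_\nu\zeta|=s^{-1}(1-\sqrt{s/s_1})$ for $s<s_1=4\ell/\pi^2$. The flux is therefore at least $s_1/(3\pi)\ge\ell/24$. ∎

**Lemma 2.** *Let $r_1\le2$, let $J$ be a component of $\{x\in[0,2L]:\rho<r_1\}$, and put $\tilde\psi=\psi1_{\{x\in J\}}$. Suppose that $B(P,2s)\subset\{\delta<r<r_1\}$ does not meet $\Sigma\cap\{x\in J\}$, and that $\tilde\psi\le m$ on this disc. Then*
$$\int_{\Gamma\cap B(P,s)\cap\{x\in J\}}E^2dx\le C_\delta\,m^2/s .$$

*Proof.* Below level $r_1$, the part of $\Omega$ over $J$ is a component of $\Omega\cap\{r<r_1\}$. So we may integrate by parts on it alone. Caccioppoli's inequality gives $\int_{B(P,3s/2)}|\nabla\tilde\psi|^2\le Cm^2$. Now apply (3) with a cutoff. ∎

The constant does not depend on the slope of $\Gamma$. The choice $r_1=2$ gives $\tilde\psi=\psi$.

**Barriers.** Use polar coordinates $(s,\varphi)$ about a point with $r\ge\delta$. If $0<\gamma<\gamma'<\pi/(2\omega)$, then $s^\gamma\cos(\gamma'\varphi)$ is comparable to $s^\gamma$ in the sector $|\varphi|<\omega$. For small $s$ it is a supersolution of $\Delta+r^{-1}\partial_r$ there. Taking $\omega=\pi/2$ gives
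$$\psi\le C_\gamma|\cdot-O|^\gamma\qquad(0<\gamma<1).\tag{7}$$

Call a profile *$\delta$-separated* if $\rho\le\min\{2-\delta,\,1+x/\delta,\,1+(2L-x)/\delta\}$. For such a profile and $P\in\Gamma$, we have $\psi\le C|\cdot-P|$ on $\Sigma$, and
$$\operatorname{dist}(P,\Sigma)\ge c\min\{1,|P-O|,|P-O'|\}.\tag{8}$$
The downward ray from $P$ misses $\Omega$. So the barrier with $\omega=\pi$ gives, for $P\in\Gamma\cap\{r\ge\delta\}$,
$$\psi\le C_\delta|\cdot-P|^{\gamma},\qquad\gamma=1/3.\tag{9}$$
If also $|\rho_x|\le1/\delta$, we can take $\omega<\pi$, and (9) holds with some $\gamma(\delta)>1/2$.

**Lemma 3.**

*(a) For $\delta$-separated profiles, $0<\beta<1$ and $s\le1/2$,*
$$\int_{\Gamma\cap B(O,s)\cap\{x\le L\}}E^2dx\le C_{\delta,\beta}\,s^\beta,\qquad\int_{\{\rho\ge\delta\}}E^2dx\le C_\delta(1+L).$$

*(b) If $\delta\le\rho\le2-\delta$ and $|\rho_x|\le1/\delta$, there is $\beta(\delta)>0$ such that $\int_IE^2dx\le C_\delta|I|^\beta$ for all intervals with $|I|\le1$.*

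*(c) If $\rho\in C^{1,\beta}[0,2L]$, then $E$ is bounded.*

*Proof.* (a) By (8), the part of $\Gamma\cap\{x\le L\}$ at distance about $2^{-j}$ from $O$ is covered by boundedly many discs of radius $c2^{-j}$ to which Lemma 2 applies. By (7), each contributes at most $C2^{-j(2\gamma-1)}$. Sum over $j$. Away from $O$ and $O'$, use discs of a fixed radius.

(b) If $|I|$ is small compared with the distance from $I$ to $\{0,2L\}$, use Lemma 2 and (9) with $\gamma>1/2$. Otherwise use (a).

(c) Extend $\rho$ to a periodic $C^{1,\beta}$ function with values in $(0,2)$. Let $\psi_1$ be the periodic potential equal to $0$ on its graph and $1$ on $r=2$. The boundary gradient estimate and Hopf's lemma in $C^{1,\beta}$ domains [W] give $\psi_1\asymp r-\rho(x)$. By the maximum principle, $\psi\le C\psi_1$. ∎

## 3. Proof of Theorem 1

In case (a), reflect if necessary so that $\rho(0,\cdot)\ge1/2$ on $[0,d]$. In all three cases $w\le\min\{1,2L\}$.

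**Step 1.** We claim that
$$\int_0^w\frac{dx}{\rho(t,x)}\le\pi\qquad\text{for }t\le w/2,\ t<T_{\max}.\tag{10}$$
By (1),
$$(\partial_t-W^{-2}\partial_x^2)\rho^2\ge-2-2\sin^2\theta\ge-4.$$
So $\rho^2+4t$ is a strong supersolution of a linear parabolic equation.

In case (a), the maximum principle gives $\rho^2+4t\ge\frac14(1-x/d)$. Since $w\le d/10\le1/10$, we get $\rho^2\ge1/40$ on $[0,w]$, and (10) follows.

In case (b), $\rho^2\ge m^2-4t\ge m^2/2$ and $w\le m^2/4$, which again gives (10).

In case (c), $u(t)\ge u_{\rm cat}$ for all $t$ by [S1, Proposition 5.1]. On the catenoid $\theta_x=1/\rho$, so its integral of $1/\rho$ is at most $\pi$.

**Step 2.** Put $\ell=w/2$, regard $u$ as a function of $(t,x)$, and define
$$f(x,y)=\Big(1-\frac xw\Big)\min\Big\{3,\Big(2-\frac y\ell\Big)_+\Big\},\qquad\Phi(t)=\int_0^w\!\!\int_{u(t,x)}^\infty f(x,y)\,dy\,dx\ge0 .$$
By (1) and integration by parts, with $f$ and its derivatives evaluated at $(x,u)$,
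$$-\Phi'=-2\theta(t,0)-\int_0^w f_x\theta-\int_0^w\frac f\rho+\int_0^w|f_y|\,\theta\tan\theta+\lambda\int_0^wfWE^2 .$$
For $t\le w/2$, the first three terms sum to at least $-\pi-\frac{3\pi}2-3\pi$.

Let $S$ be the length of $\Gamma\cap B(O,\ell)$. On this set $f\ge1/2$ and $|f_y|\ge1/(2\ell)$. Also $\theta\tan\theta\ge W-1\ge0$. So Lemma 1 and Cauchy–Schwarz give
$$-\Phi'\ge-\frac{11\pi}2+\frac{S-\ell}{2\ell}+\frac{\lambda}{2S}\Big(\frac\ell{24}\Big)^2\ge\frac{\sqrt{\lambda\ell}}{24}-18>10 .$$
On the other hand, $\Phi(0)\le w^2/2+3\int_0^wu_0^-dx<5w$, where $u_0^-=\max\{-u_0,0\}$. Since $\Phi\ge0$, it follows that
$$T_{\max}\le\frac{\Phi(0)}{10}\le\min\Big\{w,\ w^2+\int_0^wu_0^-\,dx\Big\}.$$
Finally $u_0^-\le\sigma\|u_0'\|_\infty x$, and in case (c) $u_0^-\le x\sinh\kappa$. ∎

## 4. A shooting problem, and the proof of Theorem 3

Let $\theta\in C[0,L]$ with $|\theta|<\pi/2$, and suppose that $\rho=1+\int_0^x\tan\theta$ takes values in $(0,2)$. Extend $\rho$ by $\rho(2L-x)=\rho(x)$. This gives a profile, possibly with a corner at $x=L$. Define
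$$\mathcal K(\lambda,L,\theta)(x)=\int_0^x\Big(\frac1\rho-\lambda WE^2\Big),\qquad0\le x\le L .$$
When $L$ varies, we identify $C[0,L]$ with $C[0,1]$ by scaling.

By Lemma 3(b), $\mathcal K$ is compact on each set where $|\theta|\le\pi/2-\delta$, $\delta\le\rho\le2-\delta$, and $(\lambda,L)$ stays in a compact subset of $[0,\infty)\times(0,\infty)$. It is also continuous. Indeed, along a convergent sequence, stability and (3) give convergence of $\rho^2E^2dx$ in distributions. Lemma 3(b) prevents concentration, and $W/\rho^2$ converges uniformly.

A *shooting solution* is a fixed point of $\mathcal K$. It satisfies $\theta(0)=0$ and, on $(0,L)$,
$$\theta_x=1/\rho-\lambda WE^2.\tag{11}$$
With $p=\rho\cos\theta$, this implies
$$(\sin\theta)_x=\frac{\cos\theta}\rho-\lambda E^2,\qquad(\rho\sin\theta)_x=W-\lambda\rho E^2,\tag{12}$$
$$p_x=\lambda\rho\rho_xE^2,\qquad|(p^2)_x|\le2\lambda\rho^2E^2.\tag{13}$$

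If (11) holds and $\theta(L)=0$, then $\rho\in C^{1,\beta}[0,2L]$ by Lemma 3(b), and so $\rho\in W^2_\infty$ by Lemma 3(c). In that case $\rho-1$ is an admissible stationary solution.

**Proof of Theorem 3.** The upper bound is Theorem 1(c). The cylinder shows that $\lambda^*\ge\ln^22$, so for the lower bound we may assume that $L$ is small.

Suppose $|\theta|\le\pi/4$. The maximum principle gives $\psi\le\log_2(r/(1-L))$ in $\Omega$, so $\psi\le CL$ on $B(O,4L)$. The half-plane barrier then gives $\psi\le CL(|\cdot-O|/L)^{3/4}$ there. The covering used in Lemma 3(a) yields $\int_0^LE^2dx\le CL$.

Hence, for $\lambda=c_0/L$ with $c_0$ small, the map $\theta\mapsto\mathcal K(\lambda,L,\theta)-\mathcal K(\lambda,L,\theta)(L)$ preserves $\{|\theta|\le\pi/4\}$. Schauder's theorem gives a stationary solution with $\rho\ge1-x$ on $[0,L]$.

The catenoid profile is convex, and its neck radius is $1/\cosh\kappa<2/3$. So it lies below $1-x/(3L)\le1-x$ on $[0,L]$. Thus $\lambda^*\ge c_0\sigma$. ∎

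## 5. A priori estimates for shooting solutions

Throughout this section $\rho$ is a shooting solution. A *critical point* is a point $x_0\in[0,L]$ with $\theta(x_0)=0$. It is *high* if $\rho(x_0)\ge1/8$. In particular, $0$ is a high critical point.

### 5.1. A cone condition

**Lemma 4.** *Let $r_1\ge1/8$, $\rho(x_1)=r_1+h$ with $h>0$, and $\tilde x\in[0,2L]$ with $\rho(\tilde x)\le r_1$ and $a=|\tilde x-x_1|\le h$. Suppose that, between $\tilde x$ and $x_1$, the part of $\Gamma$ above level $r_1$ is a single monotone arc lying over $[0,L]$. Then, with $C$ absolute,*
$$\lambda\psi(\tilde x,r)^2\le Ca^2/h\qquad(r\le r_1).$$

*Proof.* The arc has length at most $2h$. By (11), $\lambda\int E^2d\mathcal H\le\pi+16$ on it. Apply (6) on the rectangle between $\tilde x$ and $x_1$ with $r_1<r<r_1+h$, using
$$\zeta=\sinh\frac{\pi|x-\tilde x|}h\,\sin\frac{\pi(r-r_1)}h\le\frac{Ca}h.$$
Since $\psi_r\ge0$, this gives $2\psi(\tilde x,r_1)\le C\frac ah\int E\,d\mathcal H$, the integral being over the arc. Conclude by Cauchy–Schwarz. ∎

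**Lemma 5.** *There is an absolute constant $\Lambda\ge8$ such that, for all $\lambda$ and $L$, every high critical point $\bar x$ satisfies*
$$\rho(x)\le\rho(\bar x)+\Lambda|x-\bar x|\qquad(0\le x\le L).$$

*Proof.* Let $\Lambda$ be large. The constants $C$ in this proof do not depend on it. We treat $\bar x=0$ first, so in the other cases we may assume $\rho\le1+\Lambda x$.

Suppose the inequality fails. Move from $\bar x$ towards a point of failure, and let $x_1\ne\bar x$ be the first point of equality. Let $x_0$ be a highest critical point in the closed interval between $\bar x$ and $x_1$. Put
$$r_0=\rho(x_0),\qquad w=|x_1-x_0|>0,\qquad h=\rho(x_1)-r_0 .$$
Then $h\ge\Lambda w$, $w\le2/\Lambda$, and $1/8\le r_0\le1+\Lambda x_0$. Between $x_0$ and $x_1$ there is no critical point above level $r_0$. So the film above that level is one monotone arc ending at $x_1$.

Let $r_1=r_0+h/2$, and let $J$ be the component of $\{x\in[0,2L]:\rho<r_1\}$ containing $x_0$. By symmetry, $2L\notin J$. Let $m$ be the supremum of $\tilde\psi=\psi1_{\{x\in J\}}$ over $\{|x-x_0|\le20w,\ r\le r_1\}$. Lemma 4 gives
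$$\lambda m^2\le Cw/\Lambda.\tag{14}$$

Follow the film from $P_0=(x_0,r_0)$ towards $x_1$ until $|\theta|$ first equals $\pi/4$. This arc $\Gamma_0$ lies over $J$ and in $B(P_0,2w)$. By (12),
$$\lambda\int_{\Gamma_0}E^2dx\ge\frac1{\sqrt2}-16w\ge\frac12.$$
For large $\Lambda$ this contradicts (14), once we show that
$$\int_{\Gamma_0}E^2dx\le Cm^2/w.\tag{15}$$

If $B(P_0,4w)$ misses $\Sigma\cap\{x\in J\}$, then (15) is Lemma 2. Otherwise $0\in J$, $x_0<4w$, $r_0+4w>1$ and $x_1>x_0$. In that case
$$m\ge\psi(0,r_1)\ge h/2-4w\ge\Lambda w/4 .$$

Let $s$ denote the distance from $(0,r_0)$, and consider the half-disc $\{x>0,\ s<16w\}$. There $\tilde\psi$ is a subsolution bounded by $m$. On the diameter, $\tilde\psi\le2\Lambda x_0+2s$. The half-plane barrier gives
$$\tilde\psi\le2\Lambda x_0+Cm(s/w)^{3/4}.$$

A point $P=(x,\rho(x))\in\Gamma_0$ has $x_0\le x\le5w$ and $|\rho(x)-r_0|\le x$. Using $\Lambda\le4m/w$, we obtain $\tilde\psi\le Cm(x/w)^{3/4}$ on $B(P,x/2)$. By Lemma 2, the part of $\Gamma_0$ in $B(P,x/4)$ contributes at most $Cm^2x^{1/2}w^{-3/2}$ to (15). Summing over dyadic ranges of $x$ proves (15). ∎

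Let $\eta<1/(8\Lambda)$ be a small absolute constant, to be fixed in Lemma 7. We use a closed condition and its open counterpart.

* **(G)** $\max\rho\le9/8$, and every component of $\{x\in[0,L]:\rho<7/8\}$ has length at most $\eta$.
* **(G′)** $\max\rho<9/8$, and every component of $\{x\in[0,L]:\rho\le7/8\}$ has length less than $\eta$.

By Lemma 5, (G′) holds whenever $L<\eta$. Lemma 5 also shows that, under (G), the profile is $1/\Lambda$-separated and
$$\text{there is no critical point with }\rho\in[1/8,\,3/4].\tag{16}$$

### 5.2. The envelope becomes flat

**Lemma 6.** *Let $\rho_n$ be shooting solutions satisfying (G), with $\lambda_n\to\infty$ and $L_n$ in a compact subset of $(0,\infty)$. Then $\max\rho_n\to1$, and (G′) holds for large $n$.*

*Proof.* We first show that the high critical points become dense. Suppose that $a$ is one of them and that $(a,a+e)\subset(0,L_n)$ contains none, for some fixed $e>0$. By (16), $\rho_n(a)>3/4$.

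In $G=(a,a+e)\times(1/8,2)$ the film consists of at most two monotone arcs. By (11) and Cauchy–Schwarz, $\int_{\Gamma_n\cap G}E_n\,d\mathcal H\le C\lambda_n^{-1/2}$. Apply (6) to the harmonic function whose boundary values are a fixed bump supported in $\{a\}\times(1/4,1/2)$. Since $\psi_n=1$ on $r=2$, we get $0<c(e)\le C\lambda_n^{-1/2}$. This is false for large $n$.

On $[0,L_n]$ define
$$\hat\rho_n(x)=\min\{\rho_n(a)+\Lambda|x-a|:\ a\text{ a high critical point}\},$$
and extend by reflection. This function is $\Lambda$-Lipschitz. By Lemma 5, $\hat\rho_n\ge\rho_n$, with equality at the high critical points. Also $3/4\le\hat\rho_n\le9/8+o(1)$. Along a subsequence, $L_n\to L$ and $\hat\rho_n$ converges uniformly to a profile $\rho^*$.

By density, (9) and $\partial_r\psi_n\ge0$, we have $\psi_n=o(1)$ on and below the graph of $\hat\rho_n$. By the maximum principle, $\psi_n$ differs from the potential of $\hat\rho_n$ by $o(1)$. By stability, $\psi_n$ converges in $H^1_{\rm loc}$ to the potential of $\rho^*$.

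For $\chi\in C_c^\infty((0,L)\times(0,2))$, (13) gives
$$\int_{\Gamma_n}\chi\rho_n\rho_{n,x}E_n^2dx=-\frac1{\lambda_n}\int\rho_n(\chi_x\cos\theta_n+\chi_r\sin\theta_n)\,dx\longrightarrow0 .$$
So (4) implies $\rho^*_xE_*^2=0$ a.e., where $E_*$ is the field of $\rho^*$.

Near the boundary, the potential of $\rho^*$ dominates a positive multiple of a Green function. In a Lipschitz domain, harmonic measure and surface measure are mutually absolutely continuous [D]. Hence $E_*>0$ a.e., and $\rho^*\equiv1$.

Thus $\hat\rho_n\to1$ uniformly along the whole sequence. Together with the density of the high critical points, this proves both claims. ∎

### 5.3. Shielding of the necks

Let $R<2$, and let $I$ be a component of $\{x\in[0,L]:\rho\le R\}$ with $0\notin I$. For $r\le R$ put
$$\xi(r)=|I\cap\{\rho\le r\}|,\qquad A(r)=\int_{I\cap\{\rho\le r\}}\rho^2E^2dx,\qquad D(r)=\int_I\int_0^r|\nabla\psi(x,s)|^2s\,ds\,dx .$$
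Then
$$D\le\frac\xi\pi D'\ \text{ a.e.},\qquad A(r)\le\Big(3+\frac rh\Big)D(r+h)\quad\text{if }r<r+h\le R.\tag{17}$$

For the first inequality, Green's formula gives $D(r)=r\int_I\psi\psi_r\,dx$. On each interval of the slice, $\psi$ vanishes at the left end, so $\|\psi\|_2\le\frac{2\xi}\pi\|\psi_x\|_2$. The second inequality is (3), applied over $I$, with $\chi$ decreasing linearly from $1$ at level $r$ to $0$ at level $r+h$. If $L\in I$, the line $x=L$ contributes no boundary terms, by symmetry.

Under (G), call the components of $\{x\in[0,L]:\rho\le1/2\}$ *channels*. By (16), their number $N$ is finite. Let $M$ be the maximum of $\int_Idx/\rho$ over all channels $I$, with $M=0$ if there are none.

**Lemma 7.** *If $\eta$ is a sufficiently small absolute constant, then (G) and $M\le9$ imply $M\le8$. Moreover, in every channel,*
$$2\lambda A(r)\le r^4/100\qquad(r\le1/8).\tag{18}$$

*Proof.* Let $I$ be a channel. By (16), immediately to its left the film descends monotonically from $3/4$ to $1/2$. This arc and $I$ together have width at most $\eta$. Lemma 4 gives $\lambda\psi^2\le C\eta^2$ on $I\times(0,1/2]$. Caccioppoli's inequality with a cutoff in $r$ then gives $\lambda D(1/4)\le C\eta^3$.

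We have $\int_0^{1/2}\xi(s)s^{-2}ds\le\int_Idx/\rho\le9$. Also $\pi/\xi\ge4/s-2\xi/s^2$ by the AM–GM inequality. Thus (17) gives
$$D(r)\le e^{18}(4r)^4D(1/4)\qquad(r\le1/4).$$
Since $A(r)\le4D(2r)$, (18) follows for small $\eta$.

Let $\epsilon=\rho(x_0)=\min_I\rho$. If $\epsilon\ge1/16$, then $\int_Idx/\rho\le16\eta\le8$. Otherwise, let $I_r$ be the component of $I\cap\{\rho\le r\}$ containing $x_0$. By (12) and (18),
$$|I_{2\epsilon}|\le\int_{I_{2\epsilon}}W\,dx\le4\epsilon+\lambda A(2\epsilon)/\epsilon\le5\epsilon .$$
So $I_{2\epsilon}$ contributes at most $5$ to $\int_Idx/\rho$.

For $2\epsilon\le r\le1/8$, (13) and (18) give $p\le\epsilon+r^2/10$ on $I_r$. At the ends of $I_r$ other than $L$ we therefore have $\cos\theta\le\epsilon/r+r/10<0.52$. Together with (16), this shows that $\rho$ is monotone on each of the at most two components of $I\setminus I_{2\epsilon}$. Below level $1/8$, each contributes at most
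$$\int_{2\epsilon}^{1/8}1.2\Big(\frac\epsilon r+\frac r{10}\Big)\frac{dr}r<1.$$
The part above level $1/8$ contributes at most $8\eta\le1$. The total is at most $8$. ∎

### 5.4. The channels cannot close

**Lemma 8.** *Consider shooting solutions with (G), $M\le8$ and $L\in[L_1,L_2]\subset(0,\infty)$.*

*(a) They satisfy $\lambda\le C(N+1)^2$, with $C=C(L_1,L_2)$.*

*(b) If $\lambda\le\bar\lambda$, then $N\le C$ and $\min_{[0,L]}p\ge c>0$, with constants depending only on $\bar\lambda,L_1,L_2$.*

*Proof.* **Step 1: counting.** We have $\int_0^Ldx/\rho\le8N+2L$. So (11) gives
$$\lambda\int_\Gamma E^2d\mathcal H+\int_0^L|\theta_x|\,dx\le C(N+1).\tag{19}$$
Hence $\Gamma$ splits into $C(N+1)$ arcs on each of which the tangent angle oscillates by at most $\pi/4$. Its length in any disc of radius $s$ is therefore at most $C(N+1)s$. Lemma 1 and Cauchy–Schwarz now give (a).

From now on let $\lambda\le\bar\lambda$. Between two consecutive channels, (G) and (16) give a point with $\theta\ge\pi/4$ followed by a point with $\theta\le-\pi/4$. By (12), $\lambda\int E^2dx\ge1$ between them. Lemma 3(a) then gives $N\le C$.

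**Step 2: the force does not concentrate.** We claim that
$$\lambda\int_{\Gamma\cap B(P,s)}E^2dx\to0\quad\text{as }s\to0,\tag{20}$$
uniformly in the solution and in $P\in\Gamma\cap\{r\ge1/8\}$.

Lemma 3(a) handles small neighbourhoods of $O$ and $O'$. By (8), we may therefore assume that $B(P,2s_0)\subset\{r>1/16\}$ misses $\Sigma$, for a fixed $s_0$. Write $B_s=B(P,s)$ and put
$$s_j=2^{-j}s_0,\qquad m_j=\sup_{B_{s_j/2}}\psi,\qquad\nu_j=\lambda\int_{\Gamma\cap(B_{s_j}\setminus B_{s_{j+1}})}E^2d\mathcal H .$$

By (2), $m_j$ is at most a constant times the mean of $\psi$ over $\partial B_{s_j}$. Since $\psi(P)=0$, Jensen's formula and (2) bound this mean by
$$\frac1{2\pi}\int_{\Gamma\cap B_{s_j}}\ln\frac{s_j}{|\cdot-P|}\,E\,d\mathcal H.$$
Cauchy–Schwarz and the length bound give
$$\sqrt{\lambda/s_j}\;m_j\le C\sum_{i\ge j}(i-j+1)2^{-(i-j)/2}\sqrt{\nu_i}.$$
By Lemma 2, Young's convolution inequality and (19),
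$$\sum_j\lambda\int_{\Gamma\cap B_{s_j/4}}E^2dx\le C\sum_j\frac{\lambda m_j^2}{s_j}\le C\sum_i\nu_i\le C.$$
The terms on the left are nonincreasing, so the $j$-th is at most $C/(j+1)$. This proves (20).

**Step 3: a narrow channel.** Let $p_0=\min p$. We may assume $p_0\le1/160$. Among the minimizers of $p$, choose $x_0$ with the least value of $\rho$. By (13), $p$ does not increase as one moves downhill. So either $x_0$ is critical and $\rho(x_0)=p_0$, or $x_0=L$ and $\theta(L)<0$.

For $r\ge r_*:=\max\{\rho(x_0),20p_0\}$, let $I_r$ be the component of $\{x\in[0,L]:\rho\le r\}$ containing $x_0$. Put
$$\xi(r)=|I_r|,\qquad A(r)=\int_{I_r}\rho^2E^2dx,\qquad Q(r)=\sqrt{p_0^2+2\lambda A(r)}.$$
By (13), $p\le Q(r)$ on $I_r$.

If $r_*=\rho(x_0)$, then $I_{r_*}=\{L\}$. Otherwise $r_*=20p_0\le1/8$, and $\xi(r_*)\le Mr_*$. In both cases
$$\xi(r_*)\le160p_0.$$
Put $r_{**}=\max\{r_*,1/8\}$. Then $Q(r)\le r/10$ on $[r_*,r_{**}]$. This follows from (18) if $r_*\le1/8$, and from $A(r_*)=0$ otherwise.

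Increase $r$ from $r_*$ as long as $Q(r)\le r/5$. In this range $0\notin I_r$, because $p(0)=1$. The ends of $I_r$ other than $L$ have $\cos\theta\le Q/r\le1/5$. Hence they move continuously with $r$, and
$$\xi'(r)\le\min\{1/2,\ 3Q(r)/r\}\quad\text{a.e.}\tag{21}$$
Since $I_{9/8}=[0,L]$, the process stops at a level $r_1<9/8$ with $Q(r_1)=r_1/5$.

Choose $r_2\in[r_{**},r_1]$ with $Q(r_2)=r_2/10$. Then $Q(r_1)^2-Q(r_2)^2\ge3/6400$. The film over $I_{r_1}\setminus I_{r_2}$ consists of at most two arcs, each of diameter at most $2(r_1-r_2)$. By (20), $r_1-r_2\ge\tau$ for a uniform $\tau>0$.

**Step 4: Gronwall's inequality.** We apply (17) with $I=I_{r_1}$. On $[r_*,r_1]$ the two definitions of $\xi$ and $A$ agree. The Dirichlet principle gives $D(r_1)\le C$, with the potential of $\min\{9/8,\,1+\Lambda x,\,1+\Lambda(2L-x)\}$ as competitor.

Let $r_*<r\le r_2$, and suppose that $h:=\xi(r)\le\tau$. By (21), $\xi(s)\le h+(s-r)/2$ for $r\le s\le r+\tau$. So (17) gives
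$$D(r+h)\le D(r+\tau)\Big(\frac{3h}{2h+\tau}\Big)^{2\pi},\qquad A(r)\le Ch^{2\pi-1}.$$
Thus $\lambda A(r)\le C\xi(r)^4$. This also holds if $\xi(r)>\tau$, since $Q\le1$.

In addition $\lambda A(r)\le Cr^4$, by (18) and $Q\le1$. Taking the geometric mean of the two bounds gives
$$Q(r)\le p_0+Cr\,\xi(r)\qquad(r_*\le r\le r_2).$$
By (21), $\xi'\le3p_0/r+C\xi$. Gronwall's inequality yields $\xi(r_2)\le Cp_0\ln(1/p_0)$. Therefore
$$1/80\le Q(r_2)\le Cp_0\ln(1/p_0),$$
which bounds $p_0$ from below. ∎

## 6. Proof of Theorem 2

Fix $\sigma$, and put $L_2=1/\sigma$ and $L_1=\min\{\eta/2,L_2\}$. By Lemma 6 there is $\lambda_0>0$ such that (G) implies (G′) for all shooting solutions with $\lambda\ge\lambda_0$ and $L\in[L_1,L_2]$. Choose a continuous function $L(\lambda)\in[L_1,L_2]$ equal to $L_1$ for $\lambda\le\lambda_0$ and to $L_2$ for $\lambda\ge\lambda_0+1$. We study
$$\theta=\mathcal K(\lambda,L(\lambda),\theta)$$
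on the relatively open subset of $[0,\infty)\times C[0,1]$ where $|\theta|<\pi/2$ and $0<\rho<2$.

**A continuum of solutions.** We use the Leray–Schauder continuation theorem [LS, R] in the following form. Let a continuous, locally compact map into a Banach space $X$ be defined on a relatively open subset of $[0,\infty)\times X$. Suppose that at parameter $0$ it has exactly one fixed point, of nonzero index. Then the component of the set of fixed points containing this point is not compact.

At $\lambda=0$ our equation is an ordinary initial value problem, with the unique solution $\rho=\cosh x$. The derivative of $\mathcal K$ there is a Volterra operator, so the index is $1$. Let $\mathcal C$ be the resulting noncompact component.

**The estimates hold on $\mathcal C$.** Condition (G) is closed and (G′) is open. They are equivalent on $\mathcal C$, and they hold at $\lambda=0$. So they hold on all of $\mathcal C$.

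By (16), the level $1/2$ is always crossed transversally. The channels therefore vary continuously, except that a channel of length zero may appear or disappear at $x=L$. Hence $M$ is continuous on $\mathcal C$. It vanishes at $\lambda=0$, and by Lemma 7 it avoids $(8,9]$. So $M\le8$ on $\mathcal C$.

By Lemma 8(b), on $\mathcal C\cap\{\lambda\le\bar\lambda\}$ we have $c\le\rho\le9/8$ and $\cos\theta\ge c/2$. This set is therefore compact for every $\bar\lambda$. It follows that $\lambda$ is unbounded on $\mathcal C$. By Lemma 8(a), so is $N$.

**The corner disappears at arbitrarily large $\lambda$.** Define an integer $k$ on $\mathcal C$ as follows. If $\theta(L)\ge0$, let $k=N$. If $\theta(L)<0$, let $k$ be the number of channels not containing $L$. Then $N-1\le k\le N$.

If $\theta(L)>0$, then $k$ counts the downward crossings of the level $1/2$, and none of these can occur at $x=L$. If $\theta(L)<0$, then $k$ counts the upward crossings, and again none can occur at $x=L$. By transversality, $k$ is locally constant wherever $\theta(L)\ne0$.

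Suppose that all points of $\mathcal C$ with $\theta(L)=0$ have $\lambda<\bar\lambda$. Let $k_0<\infty$ be the maximum of $k$ on $\mathcal C\cap\{\lambda\le\bar\lambda\}$. Then $\max\{k,k_0\}$ is locally constant on the connected set $\mathcal C$, and hence constant. This contradicts the unboundedness of $N$.

So $\mathcal C$ contains points with $\theta(L)=0$ and $\lambda_n\to\infty$. For large $n$ they have $L=1/\sigma$. By Section 4 they give even stationary solutions $u_n\in W^2_\infty$.

**Their shape.** Lemma 6 gives $\max u_n\to0$, and Lemma 8(a) gives $N\to\infty$. Stationary solutions are global. So Theorem 1(b) gives $\min u_n\to-1$, and Theorem 1(a) gives $d(u_n)<10^7/\lambda_n$.

If $|\theta_n|<\pi/4$ on $[0,\min\{1/4,L\}]$, then $d(u_n)\ge\min\{1/4,L\}$, which is impossible for large $n$. Let $s_n\le1/4$ be the first point with $|\theta_n|=\pi/4$. Then $d(u_n)\ge s_n$. By (12) and Lemma 3(a), for every $\beta\in(0,1)$,
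$$\frac1{\sqrt2}\le\frac13+C_\beta\lambda_ns_n^\beta .$$
Thus $d(u_n)\ge c_\beta\lambda_n^{-1/\beta}$, and so $d(u_n)=\lambda_n^{-1+o(1)}$. ∎
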